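\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathrm{c}}

\begin{document}

\title{A Short Proof of Type Decomposition in C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bice's decomposition of a C*-algebra into annihilator ideals of types I, II, III and IV. It rests on two lemmas of a few lines each and makes no use of separativity, spectral projections or representations. Independently, we give a short proof of the $\epsilon$-separativity theorem through which the decomposition was originally obtained.
\end{abstract}

\maketitle

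\section{Introduction}

\subsection{Motivation}

A C*-algebra may have no projections to speak of, but its annihilators always form a complete ortholattice. Bice used this ortholattice in \cite{Bice2013} to extend the type decomposition of von Neumann algebras to all C*-algebras. The types come from the sets $\PP_\mathbf{D}$, $\PP_\mathbf{M}$ and $\PP_\mathbf{O}$ of annihilators below which the lattice is distributive, modular and orthomodular respectively. Writing $\cc(B)$ for the central cover of $B$, we can state \cite{Bice2013} Theorem 1.1, together with the facts that give the four types their meaning, as follows.

\begin{thm}\label{main}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item\label{main1} The central annihilators of $A$ are exactly the annihilator ideals.
\item\label{main2} For each $\mathbf{T}\in\{\mathbf{D},\mathbf{M},\mathbf{O}\}$, there is a unique central annihilator $Q_\mathbf{T}$ such that $Q_\mathbf{T}=\cc(B)$, for some $B\in\PP_\mathbf{T}$, while $Q_\mathbf{T}^\perp$ contains no non-zero member of $\PP_\mathbf{T}$.
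\item\label{main3} The annihilator ideals
\[A_\mathrm{I}=Q_\mathbf{D},\quad A_\mathrm{II}=Q_\mathbf{D}^\perp\cap Q_\mathbf{M},\quad A_\mathrm{III}=Q_\mathbf{M}^\perp\cap Q_\mathbf{O},\quad A_\mathrm{IV}=Q_\mathbf{O}^\perp\]
are pairwise orthogonal, and their direct sum is an essential ideal of $A$.
\end{enumerate}
\end{thm}

The obstacle is that the annihilators need not be orthomodular, so the usual lattice theory does not apply. In \cite{Bice2013} this is overcome in three stages. A decomposition theory is built for separative complete ortholattices (\S2 there), the annihilators are shown to be separative by a chain of spectral projection estimates (\S3.5), and the centre is identified using the functional calculus and Douglas factorization (\S3.6). The later treatment of Akemann and Bice \cite{AkemannBice2015} also goes through separativity.

The closest work to ours is \cite{Bice2014a}. There the annihilator ideals of any proper *-semigroup are shown algebraically to be central and to form a complete sublattice, and some type decompositions are derived from this. For the fact that they exhaust the centre in a C*-algebra, that paper refers back to \cite{Bice2013}. The companion paper \cite{Bice2014b} gives an abstract decomposition theory for posets, but its \S4 sets aside types defined by classes of lattices, as ours are, on the grounds that they call for an extra hypothesis like separativity. Related decompositions appear in \cite{Arzikulov2013} (see the comments in \cite{Bice2013} \S1.1) and, with a different notion of types II and III, in \cite{NgWong2013}.

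Our proof replaces the three stages by two observations. The first is that, for an ideal $I$, orthogonality of $R\cap I$ to a given annihilator can be solved for either $R$ or $I$. This gives an infinite distributive law, which does all the work previously done by separativity and by product decompositions. It extends the identity $R=(R\cap I)\vee(R\cap I^\perp)$ of \cite{Bice2013} \S3.6 and \cite{Bice2014a} \S5. The second is that, if $Z$ is central and $\|a\|<1$, then $(1+a)Z$ meets $Z^\perp$ trivially and so lies in $Z$. This is a variant of the familiar device of moving a projection by a unitary near $1$. What remains is the classical maximal family argument, as used for Baer *-rings in \cite{Berberian1972} \S15.

\subsection{Outline}

The whole proof of Theorem \ref{main} is in \S\ref{OT}. Beyond the C*-identity, it uses only the textbook facts that closed ideals are self-adjoint and that $1+a$ is invertible in the unitization $\widetilde{A}$ when $\|a\|<1$. In \S\ref{AS}, which is not needed for Theorem \ref{main}, we show that separativity also has a short proof, even in the quantitative form of \cite{Bice2013}.

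\section{Order Theory}\label{OT}

\subsection{Basic Definitions}

Fix a C*-algebra $A$, unital or not. By an \emph{ideal} we mean a closed two-sided ideal. Products and adjoints of subsets are taken elementwise. For $S\subseteq A$, let
\[S^\perp=\{a\in A:s^*a=0\textrm{ for all }s\in S\}\qquad\textrm{and}\qquad\PP=\{S^\perp:S\subseteq A\}.\]
The members of $\PP$ are closed right ideals, which we call \emph{annihilators}. The relation $s^*a=0$ is symmetric, and $a^*a=0$ only when $a=0$. So $\PP$ is a complete ortholattice under inclusion, in which infimums are intersections and $\bigvee R_j=(\bigcap R_j^\perp)^\perp$. We write $R\perp S$ for $R\subseteq S^\perp$. An ideal $I$ is \emph{essential} if $I^\perp=\{0\}$.

If $I$ is an ideal then so is $I^\perp$. Thus the annihilator ideals are closed under ${}^\perp$ and arbitrary infimums, and hence under arbitrary supremums.

In \cite{Bice2013} the same ortholattice is presented through the hereditary subalgebras $R\cap R^*$, for $R\in\PP$. This is only a change of notation. Indeed, the C*-identity gives $a\in R\Leftrightarrow aa^*\in R\cap R^*$ and $(R\cap R^*)^\perp=R^\perp$. So $R\mapsto R\cap R^*$ is an isomorphism of ortholattices, and it is the identity on annihilator ideals.

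\begin{dfn}
We call $Z\in\PP$ \emph{central} if
\[R=(R\cap Z)\vee(R\cap Z^\perp),\quad\textrm{for all }R\in\PP.\]
The \emph{central cover} $\cc(R)$ is the intersection of all central annihilators containing $R$.
\end{dfn}

This is the usual centre of an ortholattice (see \cite{MacLaren1964} \S3 for equivalent definitions). Note that, for central $Z$,
\begin{equation}\label{miss}
R\cap Z^\perp=\{0\}\quad\Rightarrow\quad R\subseteq Z.
\end{equation}

\begin{dfn}
For $\mathbf{T}\in\{\mathbf{D},\mathbf{M},\mathbf{O}\}$, let $\PP_\mathbf{T}$ be the set of $B\in\PP$ such that
\begin{equation}\label{law}
X\cap(Y\vee W)=(X\cap Y)\vee(X\cap W)
\end{equation}
for every \emph{$\mathbf{T}$-triple} of annihilators $X,Y,W\subseteq B$. Here
\begin{itemize}
\item every triple is a $\mathbf{D}$-triple,
\item an $\mathbf{M}$-triple is one with $Y\subseteq X$, and
\item an $\mathbf{O}$-triple is one with $Y\subseteq X$ and $Y\perp W$.
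\end{itemize}
\end{dfn}

These are the distributive, modular and orthomodular laws on the interval below $B$, as in \cite{Bice2013} \S2.14. Clearly $\PP_\mathbf{D}\subseteq\PP_\mathbf{M}\subseteq\PP_\mathbf{O}$, and each of these sets is closed under passing to smaller annihilators.

\subsection{Annihilator Ideals}

\begin{lem}\label{dist}
For any annihilators $(R_j)$ and annihilator ideals $(I_\alpha)$,
\[\Big(\bigvee_jR_j\Big)\cap\Big(\bigvee_\alpha I_\alpha\Big)=\bigvee_{j,\alpha}(R_j\cap I_\alpha).\]
\end{lem}

\begin{proof}
Take $R,S,I\in\PP$, where $I$ is an ideal. Then $(R\cap I)\perp S$ if and only if $S^*RI=\{0\}$. One direction holds because $RI\subseteq R\cap I$. For the other, if $s\in S$ and $x\in R\cap I$ then $s^*xx^*\in S^*RI=\{0\}$, so $s^*x=0$. Next, $S^*RI=\{0\}$ says that $R^*S\subseteq I^\perp$. As $I^\perp$ is self-adjoint, this is the same as $S^*R\subseteq I^\perp$, i.e.\ $R^*SI=\{0\}$. Thus
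\[R\cap I\subseteq S^\perp\quad\Leftrightarrow\quad I\subseteq(R^*S)^\perp\quad\Leftrightarrow\quad R\subseteq(SI)^\perp.\]
The second condition is preserved by taking supremums in $I$, and the third by taking supremums in $R$. So any annihilator $S^\perp$ containing every $R_j\cap I_\alpha$ also contains $(\bigvee R_j)\cap(\bigvee I_\alpha)$. This proves $\subseteq$, and $\supseteq$ is trivial.
\end{proof}

\subsection{The Centre}

The next lemma is Theorem \ref{main} \eqref{main1}.

\begin{lem}\label{centre}
An annihilator $Z$ is central precisely when it is an ideal.
\end{lem}

\begin{proof}
If $Z$ is an ideal, apply Lemma \ref{dist} to $R=R\cap(Z\vee Z^\perp)$.

Conversely, let $Z$ be central, take $a\in A$ with $\|a\|<1$ and set $g=1+a\in\widetilde{A}$. Then $gZ=((g^*)^{-1}Z^\perp)^\perp$ is an annihilator. If $z\in Z$ and $gz\in Z^\perp$ then $z^*z=-z^*az$, so $\|z\|^2\leq\|a\|\|z\|^2$ and $z=0$. Thus $gZ\cap Z^\perp=\{0\}$, and \eqref{miss} gives $gZ\subseteq Z$. Hence $aZ\subseteq Z$ and, by scaling, $AZ\subseteq Z$.
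\end{proof}

In particular, $\cc(R)$ is the smallest annihilator ideal containing $R$.

\subsection{Type Decomposition}

\begin{proof}[Proof of Theorem \ref{main} \eqref{main2} and \eqref{main3}]
By Zorn's lemma, there is a maximal set $\{B_\alpha\}$ of non-zero members of $\PP_\mathbf{T}$ whose central covers $I_\alpha=\cc(B_\alpha)$ are pairwise orthogonal. Let
\[B=\bigvee B_\alpha\qquad\textrm{and}\qquad Q=\bigvee I_\alpha=\cc(B).\]
A non-zero $C\in\PP_\mathbf{T}$ contained in $Q^\perp$ would have $\cc(C)\subseteq Q^\perp$, contradicting maximality. So for existence we only need $B\in\PP_\mathbf{T}$.

By Lemma \ref{dist}, each map $X\mapsto X\cap I_\alpha$ preserves supremums as well as infimums. In particular, $B\cap I_\alpha=B_\alpha$. Take a $\mathbf{T}$-triple below $B$, and let $U$ and $V$ be the two sides of \eqref{law}. Intersecting with $I_\alpha$ yields a $\mathbf{T}$-triple below $B_\alpha\in\PP_\mathbf{T}$, so $U\cap I_\alpha=V\cap I_\alpha$. As $U,V\subseteq Q$, Lemma \ref{dist} gives
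\[U=\bigvee(U\cap I_\alpha)=\bigvee(V\cap I_\alpha)=V.\]
Thus $B\in\PP_\mathbf{T}$.

Now let $Q$ be any central annihilator with the two properties in \eqref{main2}. For $C\in\PP_\mathbf{T}$, the annihilator $C\cap Q^\perp$ is in $\PP_\mathbf{T}$ and so is $\{0\}$. By \eqref{miss}, $C\subseteq Q$. Hence $Q$ is the largest member of $\{\cc(C):C\in\PP_\mathbf{T}\}$. This proves uniqueness, and also shows that $Q_\mathbf{D}\subseteq Q_\mathbf{M}\subseteq Q_\mathbf{O}$.

These inclusions make the four annihilator ideals in \eqref{main3} pairwise orthogonal. By centrality,
\[Q_\mathbf{M}=A_\mathrm{I}\vee A_\mathrm{II},\qquad Q_\mathbf{O}=Q_\mathbf{M}\vee A_\mathrm{III}\qquad\textrm{and}\qquad A=Q_\mathbf{O}\vee A_\mathrm{IV}.\]
So their supremum is $A$, i.e.\ $(A_\mathrm{I}\oplus A_\mathrm{II}\oplus A_\mathrm{III}\oplus A_\mathrm{IV})^\perp=\{0\}$.
\end{proof}

When $A$ is a von Neumann algebra, $\PP$ consists of the right ideals $pA$, for projections $p\in A$. It is classical that the projection lattice of $pAp$ is always orthomodular, is distributive exactly when $p$ is abelian, and is modular exactly when $p$ is finite (for the last fact see \cite{Kaplansky1955} and \cite{Berberian1972} \S34). So, as observed in \cite{Bice2013}, $A_\mathrm{IV}$ then vanishes and the other three ideals are the usual summands.

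\section{Annihilator Separativity}\label{AS}

We now reprove the $\epsilon$-separativity theorem of \cite{Bice2013} \S3.5. The two basic moves are taken from there, namely cutting down to the top of a spectrum and then multiplying by $1-e$ for a suitable $e$. The saving comes from recording each move as a homogeneous inequality on the range of a single element, after which no comparison of spectral projections is needed.

\subsection{Ranges}

Represent $A$ faithfully on a Hilbert space $H$. For $S\subseteq A$, let $p_S$ be the projection onto the closed span of $SH$, and write $p_y$ for $p_{\{y\}}$. An approximate unit of a C*-subalgebra $B$ converges strongly to $p_B$. So, for C*-subalgebras $B$ and $C$, the norm $\|p_Bp_C\|$ is the supremum of $\|bc\|$ over positive contractions $b\in B$ and $c\in C$. This number is denoted by $\|BC\|$ in \cite{Bice2013}. Note also that $p_R=p_{R\cap R^*}$ for $R\in\PP$, as $p_r=p_{rr^*}$.

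\begin{lem}\label{cut}\
\begin{enumerate}
\item\label{cut1} If $0\neq y\in A$ then $yA$ contains a non-zero annihilator.
\item\label{cut2} If $a,x\in A$, $\|x\|\leq1$ and $0<t<\|ax\|$ then there is a non-zero $y\in xA$ with $\|aw\|\geq t\|w\|$, for all $w\in yH$.
\end{enumerate}
\end{lem}

\begin{proof}\
\begin{enumerate}
\item Assume $\|y\|=1$ and let $g=f(yy^*)\in yA$, where $f(s)=\min(2s,1)$. The annihilator $((1-g)A)^\perp=\{d\in A:gd=d\}$ lies in $yA$ and contains $(yy^*-\frac12)_+\neq0$.
\item Let $z=(|ax|-t)_+\neq0$ and $y=xz$. For all $v\in H$,
\[\|ayv\|=\big\||ax|zv\big\|\geq t\|zv\|\geq t\|yv\|.\]
The first inequality also shows that $y\neq0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Separativity}

\begin{thm}
If $R,S\in\PP$ and $S\nsubseteq R$ then some non-zero annihilator $D\subseteq S$ has $\|p_Rp_D\|<1$, and hence $R\cap D=\{0\}$. If $R\subsetneqq S$ then, for any $\epsilon>0$, we can arrange that $\|p_Rp_D\|\leq\epsilon$.
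\end{thm}

\begin{proof}
Let $p=p_R$. As $S\nsubseteq R^{\perp\perp}$, there are contractions $a\in R^\perp$ and $x\in S$ with $a^*x\neq0$. Lemma \ref{cut} \eqref{cut2} gives $s>0$ and a non-zero $y\in S$ with $\|a^*w\|\geq s\|w\|$ on $yH$. As $a^*p=0$, we get $\|(1-p)w\|\geq s\|w\|$ on $yH$, so
\[\lambda=\|pp_y\|\leq\sqrt{1-s^2}<1.\]
Any non-zero annihilator $D\subseteq yA$ has $p_D\leq p_y$. So Lemma \ref{cut} \eqref{cut1} proves the first statement, and also the second when $\lambda=0$.

Now assume $R\subsetneqq S$ and $0<t<\lambda$. Choose positive contractions $e\in R\cap R^*$ and $c\in C^*(yy^*)\subseteq S$ with $\|ec\|>t$. By Lemma \ref{cut} \eqref{cut2}, there is a non-zero $z\in cA$ with $\|ew\|\geq t\|w\|$, for all $w\in zH\subseteq p_yH$. As $0\leq e\leq p$, we have $pe=e$ and $(p-e)^2\leq p-e^2$. So, for all $w\in zH$,
\begin{align*}
\|p(1-e)w\|^2&\leq\|pw\|^2-\|ew\|^2\leq(\lambda^2-t^2)\|w\|^2,\quad\textrm{and}\\
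\|(1-e)w\|^2&\geq\|(1-p)w\|^2\geq(1-\lambda^2)\|w\|^2.
\end{align*}
Thus $u=(1-e)z$ is non-zero and
\[\|pp_u\|^2\leq\frac{\lambda^2-t^2}{1-\lambda^2},\]
which is at most $\epsilon^2$ once $t$ is close enough to $\lambda$. Also $u\in S$, as $z\in S$ and $ez\in R\subseteq S$. Now apply Lemma \ref{cut} \eqref{cut1} to $u$.
\end{proof}

\end{document}
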